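# The phase diagram of the Watts–Strogatz model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the hidden ring of a Watts–Strogatz graph can be detected and when it can be reconstructed, for every polynomial degree $k$. For both tasks we find the statistical threshold, and we give polynomial-time algorithms with matching statistical or low-degree lower bounds. Three transitions are located exactly. Let $\varepsilon$ be the fraction of edges that are not rewired. For $k\ge n^{1/2+\delta}$, reconstruction has an all-or-nothing transition at $n\varepsilon^2=4\log(n/k)$ and a computational transition at $k\varepsilon^2=1$. For $k\le n^{2/5-\delta}$, counting signed triangles is asymptotically optimal among all tests.

## 1. Model and results

Let $k=n^{x+o(1)}$ be even, with $0<x<1$ fixed, and put $\tau=k/(n-1)$. A uniformly random bijection $\pi:[n]\to\mathbb Z_n$ places the vertices on a ring, with cyclic distance $\operatorname{dist}$. Let
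$$B_{uv}=\mathbf 1\{0<\operatorname{dist}(u,v)\le k/2\},\qquad M_{uv}=B_{uv}-\tau\mathbf 1\{u\ne v\}.$$
The rows of $M$ sum to zero. Given $\pi$, the observed graph $A$ has independent edges, with
$$\Pr(A_{uv}=1\mid\pi)=r+\varepsilon M_{uv},\qquad r\sim\tau,\quad 0<\varepsilon\to0 .$$
Write $p=r+\varepsilon(1-\tau)$ and $q=r-\varepsilon\tau$ for the two edge probabilities. The parameters are known. The model of Cai, Liang and Rakhlin [1], with rewiring probability $\beta$, is the case $q=\beta\tau$, $\varepsilon=(1-\beta)(1-\beta\tau)\sim1-\beta$.

**Detection** means distinguishing the law $P$ of $A$ from $Q=G(n,r)$ with vanishing error. We match the edge densities exactly; in [1] they differ slightly. Let $L=dP/dQ$, and let $L^{\le D}$ be its projection in $L^2(Q)$ onto polynomials of degree at most $D$.

**Reconstruction** is measured by
$$R_D=\sup_{\deg f\le D}\operatorname{Corr}(f(A),B_{12})^2 .$$
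Let $R_\infty$ be the supremum over all functions. Then $R_\infty\to1$ means that $B$ can be estimated with $o(nk)$ errors, and $R_\infty\to0$ means that no estimator correlates with $B$. Our polynomial-time algorithms meet the stronger criterion of [1], which we call *uniform reconstruction*: with high probability, every row of $B$ is estimated with $o(k)$ errors.

**Theorem 1 (phase diagram).** For $\varepsilon=n^{-y+o(1)}$, $y>0$, the critical values of $y$ are as follows.

| | Statistical | Computational |
|---|---|---|
| Reconstruction | $\min\{x,\frac12\}$ | $\max\{x(1-x),\frac x2\}$ |
| Detection | $\max\{\frac{2+x}6,\min\{x,\frac12\}\}$ | $\frac{2+x}6$ |

Below a statistical value the task is possible. Above it, $R_\infty\to0$ or $\mathrm{TV}(P,Q)\to0$, respectively.

Below a computational value, a randomized polynomial-time algorithm achieves uniform reconstruction or detection. Above it, there is $\delta>0$ such that, with $D=n^\delta$:

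- for reconstruction, $R_D\to0$;
- for detection, $\mathrm{TV}(P,Q)\to0$ if $x\le2/5$, and $\|L^{\le D}-1\|\to0$ if $x>1/4$.

**Theorem 2 (statistical reconstruction).** Let $d=\mathrm{KL}(\mathrm{Bern}(p)\|\mathrm{Bern}(r))$ and fix $\delta>0$. Always $R_\infty\le1-e^{-k\varepsilon}+o(1)$. If $k\varepsilon\to\infty$, then
$$R_\infty\to\begin{cases}1&\text{if }kd\ge(2+\delta)\log(n/k),\\0&\text{if }kd\le(2-\delta)\log(n/k).\end{cases}$$
In particular, for $x<1/2$, $R_\infty\to1$ if and only if $k\varepsilon\to\infty$. For $x>1/2$, $R_\infty$ jumps from $0$ to $1$ at $n\varepsilon^2=4\log(n/k)$.

**Theorem 3 (Kesten–Stigum threshold).** Let $x>1/2$ and fix $\delta>0$. If $k\varepsilon^2\ge1+\delta$, uniform reconstruction is possible in polynomial time. If $k\varepsilon^2\le1-\delta$, then $R_D\to0$ for some $D=n^{\Omega(1)}$.

**Theorem 4 (optimal detection).** Let $x<2/5$ and $n^2k\varepsilon^6\to\theta_0\in[0,\infty]$. With $\Phi$ the standard normal distribution function,
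$$\mathrm{TV}(P,Q)\to2\Phi\big(\sqrt{3\theta_0/128}\big)-1 .$$
A signed triangle test attains this limit.

Low-degree bounds are the standard evidence for hardness in such problems, but they do not exclude all polynomial-time algorithms. We do not determine the constants on the remaining boundaries.

### Previous results and what is new

Cai, Liang and Rakhlin [1] obtained:

- detection by exhaustive search for $y<\min\{x,1/2\}$;
- efficient detection for $y<x/2$;
- efficient reconstruction for $y<\max\{\min(x/2,1/4),\,4x-7/2\}$.

They asked whether reconstruction is possible throughout $y<x/2$. Theorem 1 shows that it is, and that efficient reconstruction extends into their "hard" region. Their "impossible" region $y>\min\{x,1/2\}$ concerns exact identification of $\pi$. Detection is easy in part of it.

Mao, Wein and Zhang [2, 3] studied the variant with independent positions. In our notation, [2] gives low-degree lower bounds at $y=(2+x)/6$ for $x\ge1/4$ and at $y=x/2$ for $x\ge1/2$. Its matching algorithms are stated for $p\ge Cq$ (detection) and $Cq\le p\le C'q$ (reconstruction), with $C>1$. Tight reconstruction for polynomially large $p/q$ is left open there. The paper [3] finds the statistical thresholds up to a logarithmic factor, except in the regime $k\varepsilon\ll1\ll n\varepsilon^2$, which it leaves open. Theorem 4 lies in that regime. Sharp statistical recovery thresholds were known for $k=n^{o(1)}$ [4].

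For block models with many communities, Chin, Mossel, Sohn and Wein [5] and Carpentier, Giraud and Verzelen [6] found the analogues of the curves $x/2$ and $x(1-x)$. Low-degree bounds with hidden permutations, losing polylogarithmic factors, appear in [7, 8].

To our knowledge, the following are new: Theorems 2–4, the reconstruction boundary $x(1-x)$ for small-world graphs, and the statistical detection boundary for $x<1/2$. In particular, a statistical–computational gap for detection opens exactly at $x=2/5$. All results are proved for the permutation model itself.

### Conventions and tools

Put $N=\binom n2$, $m=nk/2$, and
$$s=k\varepsilon^2,\qquad\theta=n^2k\varepsilon^6,\qquad\lambda=\frac{\varepsilon^2}{r(1-r)}.$$
Then $n\tau^2\lambda\sim s$ and $n\lambda s^2\sim s^3/\tau^2\sim\theta$. For a graph $F$, its rank $\operatorname{rk}F$ is the number of vertices minus the number of components. "W.o.p." means with probability $1-n^{-\omega(1)}$.

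Resampling each pair from $\mathrm{Bern}(r)$ with a suitable probability lowers $\varepsilon$ to any desired value. Averaging an estimator over this resampling preserves its covariance with $B_{12}$ and does not increase its degree or variance. So we may decrease $\varepsilon$ in upper bounds and increase it in lower bounds.

Besides the inequalities of Bernstein, Bennett and Janson, we use four known facts.

* **(T1)** A convex $b$-Lipschitz function of independent $[0,1]$-valued variables deviates from its mean by $t$ with probability at most $Ce^{-t^2/(Cb^2)}$ (Talagrand).
* **(T2)** If a graph has independent edges, maximum expected degree $d_*\ge n^{\Omega(1)}$, and edge probabilities at most $d_*/\sqrt n$, then $\|A-\mathbb EA\|\le(2+o(1))\sqrt{d_*}$ w.o.p. [9].
* **(T3)** For a uniform permutation $\sigma$ of $[l]$, the centered sum $\sum_iY_{i,\sigma(i)}$ has $L^j$ norm at most $C(\sqrt{j/l}\,\|Y\|_F+j\max|Y_{ab}|)$ [10]. A function of $\sigma$ that changes by at most $b$ under each transposition has centered $L^j$ norm at most $Cb\sqrt{jl}$ (Azuma).
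* **(T4)** For $1\le a\le b\le\binom{a+1}2$, there is a graph with $a+1$ vertices and $b$ edges in which every subgraph $F$ satisfies $e(F)\le(b/a)\operatorname{rk}F$ [11].

## 2. Reconstruction for $y<x(1-x)$

As in [12, 6], we use a rooted subgraph that is common in the signal and rare in the noise. Here its presence also measures distance.

Choose a rational $h=b/a$ with $1/(1-x)<h<x/y$ and $a$ large, and take $F_0$ from (T4). It is connected and has a cycle. Split a vertex of that cycle into two roots $o_1,o_2$, giving one cycle edge to each. The resulting graph $F$ is connected. Let $\ell\ge3$ be the distance between its roots.

Decrease $\varepsilon$ to $k^{-1/h}n^\gamma$, for a small constant $\gamma>0$. Then $\varepsilon\gg\tau$, so $p\sim\varepsilon$. For a large constant $T$, let $S_u$ be the set of $v$ such that $A$ contains $T$ internally disjoint copies of $F$ rooted at $(u,v)$. These sets can be computed in polynomial time.

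**Far pairs.** Suppose $\operatorname{dist}(u,v)>\ell k/2$. In any copy of $F$, some number $w\ge1$ of edges lie outside $B$. The other edges have rank at least $(b-w)/h=a-w/h$ in $F_0$. There are therefore $O(k^a\tau^{-w/h})$ such placements. The expected number of copies is at most a constant times
$$\sum_{w=1}^b k^a\varepsilon^b\big(\tau^{1-1/h}/\varepsilon\big)^w\le n^{\gamma b-(1-x-1/h)+o(1)}=n^{-\Omega(1)}.$$
Internally disjoint copies use disjoint edges. So $\Pr(v\in S_u)\le n^{-3}$ for large $T$.

**Near pairs.** Put $\eta=1/\log n$ and suppose $\operatorname{dist}(u,v)\le(1-\eta)\ell k/2$. Assign to each non-root $z\in F$ the point a fraction $\min\{\operatorname{dist}_F(o_1,z)/\ell,1\}$ of the way from $u$ to $v$. For each $z$ and each of the $T$ copies, reserve $\Omega(\eta k)$ vertices within $\eta k/4$ of this point. Choose these sets disjoint and avoiding $u,v$. Every placement into them maps all edges of $F$ into $B$.

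A subgraph with $a'$ non-roots and $b'\ge1$ edges has $b'\le ha'$, so $(\eta k)^{a'}\varepsilon^{b'}\ge\eta^an^\gamma$. By Janson's inequality all $T$ copies exist w.o.p.

Thus, with high probability, every $S_u$ differs in $o(k)$ vertices from the arc of radius $\ell k/2$ around $u$. Hence, uniformly,
$$|S_u\triangle S_v|=2\min\{\operatorname{dist}(u,v),\ell k\}+o(k).$$
Declaring $u,v$ adjacent when $|S_u\triangle S_v|\le k$ gives uniform reconstruction. ∎

## 3. Reconstruction for $k\varepsilon^2>1$

Let $x>1/2$. Decrease $\varepsilon$ so that $s\in(1,2]$ is constant. Fix $2<z_0<\sqrt s+1/\sqrt s$ and let $f(z)=\min\{1,(z-z_0)_+\}$. Write $\bar A$ for $A$ with $r$ subtracted off the diagonal.

**The score.** For a pair $u,v$, obtain $A'$ by resampling from $\mathrm{Bern}(r)$ all pairs meeting $\{u,v\}$. Let $a_u,a_v$ be columns $u,v$ of $\bar A$, with coordinates $u,v$ set to zero. Compute
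$$F=f(\bar A'/\sqrt k),\qquad X_{uv}=a_u^\top Fa_v.$$
We show that thresholding $X_{uv}$ succeeds. Condition on $\pi$. Then $a_u,a_v,F$ are independent.

**Step 1: the spectral filter.** In operator norm, $\bar A'/\sqrt k=S+W+o(1)$, where $S=\sqrt sM/k$ and $W$ is centered. By (T2), $\|W\|\le2+o(1)$ w.o.p. The circulant matrix $M$ has eigenvalues $\hat M_0=0$ and
$$\hat M_j=\frac{\sin((k+1)\pi j/n)}{\sin(\pi j/n)}-1+\tau,\qquad0<|j|\le n/2.\tag{1}$$
So only $O(n/k)$ eigenvalues of $S$ exceed any fixed $\eta>0$ in absolute value. By Weyl's inequality, $F$ has rank $O(n/k)$ w.o.p.

Put $\tilde f(t)=(1-t^{-2})f(t+1/t)\mathbf 1\{t>1\}$. We claim that, for deterministic vectors $g,g'$ of bounded norm,
$$g^\top Fg'=g^\top\tilde f(S)g'+o(1)\quad\text{w.o.p.}\tag{2}$$

By polarization, assume $g=g'$ is a unit vector. Fix $z\ge10$ and put $\zeta=(z-\sqrt{z^2-4})/2$.

In the walk expansion of $\mathbb EW^j$, every edge occurs at least twice. Walks from a given vertex that visit $i$ further vertices and $e$ distinct edges contribute $O(k^{i-j/2}p^{e-i})$, where $i\le e\le j/2$. Only doubly traversed trees survive. The row sums of the variances tend to one, so $\mathbb EW^j$ is within $o(1)$, in operator norm, of the $j$th semicircle moment times $I$.

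The function $\sup_{\|w\|\le1}\{2g^\top w-w^\top(z-W)w\}$ equals $g^\top(z-W)^{-1}g$ when $\|W\|\le3$. Its mean is therefore $\zeta+o(1)$. It is convex and $O(k^{-1/2})$-Lipschitz in the edges. By (T1), a fixed deviation has probability $e^{-\Omega(k)}$.

Since $k\gg n/k$, a net argument shows that the compression of $(z-W)^{-1}$ to any given subspace of dimension $O(n/k)$ is $\zeta I+o(1)$ w.o.p. Apply this to the span of $g$ and the eigenvectors of $S$ with eigenvalues exceeding $\eta$ in absolute value. Expanding in a Neumann series and letting $\eta\to0$ gives
$$g^\top(z-W-S)^{-1}g=g^\top(\zeta^{-1}-S)^{-1}g+o(1).$$
As a function of $z$, $(\zeta^{-1}-t)^{-1}$ is the Stieltjes transform of the spiked semicircle law. That law is supported on $[-2,2]$, apart from an atom of mass $1-t^{-2}$ at $t+1/t$ when $|t|>1$. The functions $1/(z-\cdot)$, $z\ge10$, span a dense subspace of $C[-5,5]$. This proves (2).

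**Step 2: the noise in the score.** Since $\tilde f(S)$ is circulant of rank $O(n/k)$, (2) gives $\max_iF_{ii}=o(1)$. As $0\preceq F\preceq I$, also $\max_i\|Fe_i\|=o(1)$.

Put $g_u=Me_u/\sqrt k$. Then $a_u=\sqrt s\,g_u+\xi_u$ up to a deterministic vector of norm at most $\varepsilon$. Here $\xi_u$ has independent centered coordinates, bounded by one, with variances at most $p$.

By Bennett's inequality, a sum of independent centered terms that are uniformly $o(1)$ and have total variance $n^{-\Omega(1)}$ is $o(1)$ w.o.p. This applies to the terms of $X_{uv}$ that are linear in $\xi_u$ or $\xi_v$, and to each coordinate of $F\xi_v$. By (T1), $\|F\xi_v\|\le\sqrt p\|F\|_F+\log n$ w.o.p. Given $\xi_v$, the variance of $\xi_u^\top F\xi_v$ is then
$$O(p^2n/k+p\log^2n)=n^{-\Omega(1)},$$
so Bennett's inequality applies again. Therefore $X_{uv}=s\,g_u^\top\tilde f(S)g_v+o(1)$ for all pairs simultaneously.

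**Step 3: the limiting kernel.** Let $\operatorname{sinc}\omega=\sin\omega/\omega$, and define
$$w(\omega)=\operatorname{sinc}^2(\omega)\,\tilde f(\sqrt s\operatorname{sinc}\omega),\qquad K(t)=\frac1\pi\int w(\omega)\cos(2\omega t)\,d\omega .$$
The function $w$ is even, continuous and nonzero. It is nonincreasing on $[0,\infty)$, and vanishes beyond $\pi/2$ because $s\le2$.

By (1), with $t=\operatorname{dist}(u,v)/k$,
$$g_u^\top\tilde f(S)g_v=\frac kn\sum_jw(\pi jk/n)\cos(2\pi jkt/n)+o(1)=K(t)+o(1).$$
This is uniform in $t$. For bounded $t$ it is a Riemann sum, and for large $t$ both the sum and $K(t)$ are $O(1/t)$, by summation and integration by parts.

By monotonicity of $w$, $K(t)$ is a positive mixture of the functions $\operatorname{sinc}(2at)$ with $0<a\le\pi/2$. Hence $K(t)>K(1/2)$ for $t<1/2$, and $K(t)<K(1/2)$ for $t>1/2$. Also $K(1/2)>0=K(\infty)$. Thresholding $X_{uv}$ at $sK(1/2)$ therefore errs only when $\operatorname{dist}(u,v)=k/2+o(k)$. ∎

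## 4. Low-degree lower bounds

We construct dual certificates, following Schramm–Wein [13] and Sohn–Wein [14]. A norm on the partition lattice controls the dependence created by the permutation. Throughout, $D=n^\delta$ with $\delta$ small, and $\Delta$ denotes a quantity $CD^C$, where the absolute constant $C$ may change between occurrences.

### 4.1 The certificate

Let $Z$ be either $B$ or $M$. For an edge set $\alpha$, put $Z^\alpha=\prod_{e\in\alpha}Z_e$ and $V_\alpha=V(\alpha)\cup\{1,2\}$. Let $\phi_\alpha$ be any function of the positions of $V_\alpha$ with mean one. Define numbers $\kappa_\alpha$ recursively by
$$\kappa_\alpha=\mathbb E[Z_{12}Z^\alpha]-\sum_{\beta\subsetneq\alpha}\kappa_\beta\,\mathbb E[\phi_\beta Z^{\alpha\setminus\beta}].\tag{3}$$

**Lemma 5.**
$$\tau(1-\tau)R_D\le\sum_{|\alpha|\le D}\kappa_\alpha^2\,\varepsilon^{2|\alpha|}\,\mathbb E\frac{\phi_\alpha^2}{\prod_{e\in\alpha}\operatorname{Var}(A_e\mid\pi)}.$$

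*Proof.* Set
$$U=\sum_{|\beta|\le D}\kappa_\beta\varepsilon^{|\beta|}\phi_\beta\prod_{e\in\beta}\frac{A_e-\mathbb E[A_e\mid\pi]}{\operatorname{Var}(A_e\mid\pi)}.$$
By conditional orthogonality, the right side of the lemma is $\mathbb EU^2$. Shift $A_e$ by a constant to get $Y_e$ with conditional mean $\varepsilon Z_e$. Then (3) says that $\mathbb E[UY^\alpha]=\mathbb E[Z_{12}Y^\alpha]$ for $|\alpha|\le D$. So $\operatorname{Cov}(f,B_{12})=\mathbb E[Uf]$ for every centered $f$ of degree at most $D$. Apply Cauchy–Schwarz. ∎

### 4.2 A norm on partitions

Fix $\alpha$. Let $\Gamma$ be $\alpha$ with one additional marked edge $12$, and put $V=V_\alpha$ and $v=|V|$. Order the partitions of $V$ by refinement.

For a partition $\sigma$, let $\operatorname{rk}\sigma$ be $v$ minus its number of blocks. Let $\operatorname{rk}_\Gamma\sigma$ be the decrease in the number of components of $\Gamma$ when each block is contracted. Every function $h$ on partitions has a unique expansion $h(\Pi)=\sum_{\sigma\le\Pi}h_\sigma$. For $t\in\{1,\sqrt k\}$, define
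$$\|h\|=\sum_\sigma|h_\sigma|\,\tau^{-\operatorname{rk}\sigma}\,t^{\operatorname{rk}_\Gamma\sigma}.$$
Both ranks are subadditive under joins, so $\|hh'\|\le\|h\|\|h'\|$.

Under $\mathbb E_\Pi$, place the blocks of $\Pi$ by independent uniform injections into separate copies of the ring. Every edge factor between different copies is defined to be zero. Use $\mathbb E_\Pi$ in (3) to define functions $\kappa_\beta(\Pi)$ for $\beta\subseteq\alpha$.

**Lemma 6.** We have $\kappa_\beta(\Pi)=\kappa_\beta$ if $V_\beta$ lies in one block of $\Pi$, and $\kappa_\beta(\Pi)=0$ otherwise. Consequently, if $\Gamma$ has $b$ components,
$$|\kappa_\alpha|=\tau^{v-1}t^{-(b-1)}\|\kappa_\alpha(\cdot)\|.\tag{4}$$

*Proof.* The first case is immediate. If $1$ and $2$ are separated, all terms vanish. Otherwise, let $\beta^\circ\subsetneq\beta$ consist of the edges inside their block. By induction, only subsets of $\beta^\circ$ contribute to (3). Factor out $\mathbb E_\Pi Z^{\beta\setminus\beta^\circ}$. What remains is zero, by (3) for $\beta^\circ$. ∎

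We next bound moments in this norm. Let $F$ be a graph on $S\subseteq V$, with a matrix attached to each edge, and let $h_F(\Pi)$ be the $\mathbb E_\Pi$-expectation of the product of the edge factors. Möbius inversion of the injectivity constraint gives
$$h_F(\Pi)=\nu(\Pi)\sum_\sigma\mu(\sigma)\,n^{-|S|}\hom(F/\sigma)\,\mathbf 1\{\sigma\vee\sigma_F\le\Pi\}.$$
Here:

- $\sigma$ ranges over partitions of $S$, and $\sigma_F$ is the partition into components of $F$; both are extended by singletons.
- $\hom(F/\sigma)$ sums the product of the factors over all maps $S\to\mathbb Z_n$ that are constant on the blocks of $\sigma$.
- The Möbius function satisfies $\sum_{\operatorname{rk}\sigma=j}|\mu(\sigma)|\le v^{2j}$.
- $\nu(\Pi)=\prod_{j\in S}\big(1-n^{-1}\#\{i\in S:i<j,\ i\sim_\Pi j\}\big)^{-1}$. Expanding the geometric series gives $\|\nu\|\le(1-vt/k)^{-v}\le2$.

Put $\bar k=n\tau=k+\tau$. Suppose that $|\hom(F/\sigma)|\le a_\sigma n^{b_\sigma}\bar k^{\operatorname{rk}(F/\sigma)}$, where $b_\sigma$ counts the components of $F/\sigma$. Then $n^{-|S|}|\hom(F/\sigma)|\le a_\sigma\tau^{\operatorname{rk}(\sigma\vee\sigma_F)}\bar k^{-\operatorname{rk}\sigma}$. So, if $t=1$ or $F\subseteq\Gamma$,
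$$\|h_F\|\le2\sum_\sigma|\mu(\sigma)|\,a_\sigma\,(t/k)^{\operatorname{rk}\sigma}.\tag{5}$$

### 4.3 Reconstruction for $x\le1/2$ and $y>x(1-x)$

Take $Z=B$ and $t=1$. For each $\beta$ we allow two choices. Either $\phi_\beta=1$, or $\phi_\beta$ is the normalized indicator that all of $V_\beta$ lies within distance $k/4$ of vertex $1$.

For a product of entries of $B$, summing along a spanning forest gives $a_\sigma=1$. So $\|h_F\|\le3$.

The indicator in the second choice is a star whose edge matrices have row sums $k'=2\lfloor k/4\rfloor$. Its probability is $(1+o(1))(k'/n)^{|V_\beta|-1}$. Choose a spanning forest that first spans the image of this star. This gives $a_\sigma=(k'/\bar k)^{|V_\beta|-1}3^{\operatorname{rk}\sigma}$. Hence $\Pi\mapsto\mathbb E_\Pi[\phi_\beta B^{\alpha\setminus\beta}]$ has norm at most $3\tau^{1-|V_\beta|}$, and it vanishes unless $V_\beta$ lies in one block.

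By Lemma 6, under either choice the $\beta$-term of (3) has norm at most $3\|\kappa_\beta(\cdot)\|$. With $j=|\alpha|$, induction gives $\|\kappa_\alpha(\cdot)\|\le3(6j)^j$, since
$$3+9\big[(6j+1)^j-(6j)^j\big]\le3(6j)^j\qquad(j\ge1).$$
Thus $|\kappa_\alpha|\le3(6j)^j\tau^{v-1}$, whatever choices are made.

Under the first choice, the expectation in Lemma 5 is at most $(2/\tau)^j$. Under the second, all edges of $\alpha$ lie in $B$ on the support of $\phi_\alpha$, so it is at most $(3/\tau)^{v-1}(2/\varepsilon)^j$. For each $\alpha$, make the choice with the smaller bound.

Put $a=v-2\le2j$. There are at most $n^a\Delta^j$ sets $\alpha$ with given $a$ and $j$, so
$$R_D\le O(\tau)+\sum_{j=1}^D\sum_{a\le2j}\Delta^j\min\{\tau(n\tau^2)^a\lambda^j,\ k^a\varepsilon^j\}.$$
Bound the minimum by the geometric mean with weight $x/(1-x)$ on its first entry. The exponents involving $a$ cancel, leaving
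$$\tau^{x/(1-x)}\,n^{-j(y/(1-x)-x-o(1))}.$$
Hence $R_D\to0$ for small $\delta$. ∎

### 4.4 Reconstruction for $x>1/2$ and $k\varepsilon^2<1$

We may assume that $s<1$ is constant. Take $Z=M$, $\phi_\beta=1$ and $t=\sqrt k$. We must now avoid any loss along long paths.

The vertices of degree other than two divide the edges of a multigraph $F$ into *segments*. A cycle component counts as one segment. Let $g(F)$ count the segments and $\ell(F)$ the leaves.

We have $M^i=(B+\tau I)^i-\bar k^i\mathbf 1\mathbf 1^\top/n$. So $M^i$ has entries at most $\bar k^{i-1}$ in absolute value, and absolute row sums at most $2\bar k^i$. Replace each segment of $F/\sigma$ by a power of $M$ and sum along a spanning forest. Since $g(F/\sigma)\le g(F)+2\operatorname{rk}\sigma$, we may take $a_\sigma=2^{g(F)+2\operatorname{rk}\sigma}$.

If $F/\sigma$ has a leaf, then $\hom(F/\sigma)=0$. So only partitions with $\operatorname{rk}\sigma\ge\ell(F)/2$ contribute. As $\ell(F)\le2g(F)$, (5) gives
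$$\|h_F\|\le\Delta^{g(F)}(t/k)^{\ell(F)/2}.\tag{6}$$

Equation (3) is now the moment–cumulant recursion. Hence
$$\kappa_\alpha(\cdot)=\sum(-1)^{i-1}(i-1)!\,h_{F_1}\cdots h_{F_i},$$
summed over partitions $\{F_1,\dots,F_i\}$ of the edges of $\Gamma$.

Write $g=g(\Gamma)$ and $\ell=\ell(\Gamma)$. Suppose a partition separates the two edges at exactly $w$ vertices of degree two. Its parts are assembled from at most $g+w$ pieces. So such partitions have total coefficient at most $\Delta^{g+w}$ in absolute value, and
$$\sum_jg(F_j)\le g+w,\qquad\sum_j\ell(F_j)\ge\ell+2w.$$
Summing over $w$ and using (4) and (6), we obtain
$$\kappa_\alpha^2\le\Delta^g\tau^{2v-2}k^{-\ell/2}k^{-(b-1)}.$$

Let $\xi=\frac12\sum_u(\deg_\Gamma u-2)_+$. Then $e(\Gamma)=v+\xi-\ell/2$ and $g\le3\xi+\ell/2+b$. The shape of $\Gamma$ is specified by the endpoints and lengths of its segments and the location of the marked edge. So there are at most $n^{v-2}\Delta^g$ sets $\alpha$ with given $v$ and $g$.

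Put $\lambda'=\varepsilon^2/(q(1-q))\sim\lambda$. Lemma 5 gives
$$R_D\le\tau\lambda'\sum_{v,\xi,\ell,b}\Delta^{\xi+\ell+b}(n\tau^2\lambda')^{v-2}(\lambda')^{\xi}(\lambda'k)^{-\ell/2}k^{-(b-1)}.$$
Here $n\tau^2\lambda'\to s<1$. Each of $\lambda'\asymp n/k^2$, $(\lambda'k)^{-1}\asymp k/n$ and $1/k$ is polynomially small. Thus $R_D=O(\Delta/k)\to0$. Together with Section 3, this proves Theorem 3. ∎

### 4.5 Detection for $x>1/4$ and $y>(2+x)/6$

Expansion in the orthonormal basis of $L^2(Q)$ gives
$$\|L^{\le D}-1\|^2=\sum_{1\le e(F)\le D}\lambda^{e(F)}(\mathbb EM^F)^2 .$$
This increases with $\varepsilon$, so assume that $y$ is close to $(2+x)/6$. Then $s,\lambda,\theta$ are polynomially small and $\lambda k^2\ge1$.

Every partition in the expansion of $h_F$ has rank at least $\operatorname{rk}F$. So (6), with $t=1$, gives $|\mathbb EM^F|\le\Delta^{e(F)}\tau^{\operatorname{rk}F}k^{-\ell(F)/2}$. After summing over labels, a component with parameters $v,\xi,\ell$ contributes a factor of at most
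$$\tau^{-2}(\Delta s)^v(\Delta\lambda)^\xi(\lambda k^2)^{-\ell/2}.$$
The number of shapes is absorbed into $\Delta$. A single edge contributes $O(\Delta\lambda)$, and all shapes with $v\ge3$ together contribute $O(\Delta\theta)$. Summing over the number of components gives $o(1)$. ∎

## 5. Proof of Theorem 2

**Strong ties.** Write $A=H\cup W$. Here $H$ keeps each edge of $B$ with probability $\hat\varepsilon=\varepsilon/(1-q)$, and $W\sim G(n,q)$ is independent. The graph $\omega=\pi(H)$ is a percolation on $\mathbb Z_n$, independent of $\pi$.

For the first assertion, assume that $k\varepsilon$ is bounded. By Chebyshev's inequality, $\omega$ has $(e^{-k\varepsilon}+o(1))n$ isolated sites with high probability. Reveal $H$, $W$ and the positions of all non-isolated vertices of $H$. The other vertices are uniformly placed on the remaining sites. If vertex $1$ is among them, the posterior probability of $B_{12}=1$ is $O(\tau)$. The mean squared error is therefore at least $\tau(e^{-k\varepsilon}-o(1))$, as required.

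Now let $k\varepsilon\to\infty$, and put $\mathcal I=md$ and $\mathcal H=n\log(n/k)$. By monotonicity we may assume $\mathcal I\ge\mathcal H/2$. Let $\Lambda=\operatorname{logit}p-\operatorname{logit}r$. Then
$$d\asymp\varepsilon\Lambda\asymp\varepsilon\log(1+\varepsilon/\tau),\qquad\varepsilon^2=o(d),\qquad k\varepsilon^2/p\to\infty .$$
For a second placement $\pi'$ with ring graph $B'$, let $X=|B\cap B'|$. Let $L_\pi$ be the likelihood ratio given $\pi$. We need three estimates.

**(a) Prior overlap.** *For independent $\pi'$, $\Pr(X\ge\alpha m)\le e^{-\alpha\mathcal H+o(\mathcal H)}$, uniformly in $\alpha\in[0,1]$.*

Fix $\eta>0$. If $X\ge\alpha m$, at least $(\alpha-\eta)n$ vertices have degree at least $\eta k$ in $B\cap B'$. Sampling vertices at rate $\log^2n/k$ shows that some set $S$ of size $o(n)$ dominates them in $B\cap B'$ and has at most $2\log^2n$ points in every $B$-neighborhood.

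There are $e^{O(n\log\log n)}$ ways to choose $S$, a set of at least $(\alpha-2\eta)n$ vertices outside $S$, and their dominators. Given $\pi'|_S$, each chosen vertex must land in a specified set of $k$ sites. This has probability at most $(Ck/n)^{(\alpha-2\eta)n}$. Let $\eta\to0$.

**(b) Uniform concentration.** *With high probability, $\sum_{e\in B\cap B'}(A_e-p)\le o(m\varepsilon)$ for all $\pi'$.*

Cut the ring into nearly equal arcs of length about $\eta k$. Let $B^+\supseteq B'$ join two vertices if their $\pi'$-arcs are at most $\lceil1/(2\eta)\rceil+2$ apart. Then $|B^+\setminus B'|=O(\eta m)$.

The indicator that two arc indices differ by a given amount is an average of rank-one sign matrices: assign independent signs to the arcs. So the sum over $B\cap B^+$ is at most
$$O(1/\eta)\max_{\sigma,\sigma'\in\{\pm1\}^n}\sum_{u,v}B_{uv}(A_{uv}-p)\sigma_u\sigma'_v=O_\eta(\sqrt{mpn}+n)=o(m\varepsilon),$$
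by Bernstein's inequality.

Removing the edges of $B^+\setminus B'$ increases the sum by at most $C\min\{\eta mp,\sqrt{\eta mpn\log n}\}$. The first bound is deterministic. The second follows from the binomial lower tail and a union bound over $\pi'$. If $\varepsilon\ge\tau$, the first is $O(\eta m\varepsilon)$. Otherwise $n\log n\lesssim\mathcal I\lesssim m\varepsilon^2/p$, and the second is $O(\sqrt\eta\,m\varepsilon)$. Let $\eta\to0$.

**(c) The likelihood.** *With high probability under $P$, $\log L\ge(\mathcal I-\mathcal H)_+-o(\mathcal I)$.*

First, $P(L\le e^{-n})\le e^{-n}$. Next, restrict $\pi'$ to placements that put every vertex in the same arc as $\pi$. These have prior mass $e^{-\mathcal H-O_\eta(n)}$. Let $\bar B$ be the average of their ring graphs. Jensen's inequality gives
$$\log L\ge-\mathcal H-O_\eta(n)+\log L_\pi+(\operatorname{logit}p-\operatorname{logit}q)\sum_e(\bar B_e-B_e)A_e .$$
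We have $\sum_e(\bar B_e-B_e)=0$ and $\sum_e|\bar B_e-B_e|=O(\eta m)$. So the last two terms together have mean at least $(1-O(\eta))\mathcal I$. Their variance is $O(\Lambda^2mp+m\varepsilon^2)=o(\mathcal I^2)$. This proves (c).

**Conclusion.** On the event in (b), the factors of $L_{\pi'}$ from $B\cap B'$ have product
$$\exp\Big(Xd+\Lambda\sum_{e\in B\cap B'}(A_e-p)\Big)\le e^{Xd+o(\mathcal I)}.$$
Given $\pi$, every other factor has mean $1+\lambda M_eM'_e\le1+\lambda\tau^2$, and $N\lambda\tau^2=o(\mathcal I)$.

Now draw $\pi'$ from the posterior, whose density with respect to the prior is $L_{\pi'}/L$. By (a), the probability that (b) and (c) hold and $X=\alpha m$ is at most
$$\exp\big(\alpha(\mathcal I-\mathcal H)-(\mathcal I-\mathcal H)_++o(\mathcal I)\big).$$
Thus $X/m\to1$ in probability if $\liminf\mathcal I/\mathcal H>1$, and $X/m\to0$ if $\limsup\mathcal I/\mathcal H<1$. Finally, $R_\infty=(\mathbb EX/m-\tau)/(1-\tau)$.

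For $x<1/2$, $k\varepsilon\to\infty$ implies $kd\gg\log n$. For $x>1/2$, near the threshold we have $\varepsilon\ll\tau$ and $kd\sim n\varepsilon^2/2$. ∎

## 6. Detection

### 6.1 Two tests

If $y<\min\{x,1/2\}$, use the scan statistic $\max_{\pi'}\sum_{e\in B'}(A_e-r)$ of [1]. Under $Q$ it is $O(\sqrt{mrn\log n}+n\log n)=o(m\varepsilon)$, by Bernstein's inequality. Under $P$ it exceeds $m\varepsilon/2$ with high probability.

The second test uses the signed triangle count $T=\operatorname{tr}(\bar A^3)/6$ of [15]. Under $Q$, it has mean zero and variance $(1+o(1))k^3/6$. Since $\operatorname{tr}B^3\sim\frac34nk^2$,
$$\mathbb E_PT=\varepsilon^3\operatorname{tr}(M^3)/6\sim nk^2\varepsilon^3/8.$$
The law of $T$ given $\pi$ does not depend on $\pi$. Expand $T$ in the independent variables $A_e-\mathbb E[A_e\mid\pi]$. The linear, quadratic and cubic parts have variances $O(nk^3\varepsilon^4p)$, $O(nk^2\varepsilon^2p)$ and $O(k^3+nk^2\varepsilon^3)$. For $s\le1$ this gives
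$$\frac{(\mathbb E_PT)^2}{\operatorname{Var}_QT}\sim\frac{3\theta}{32},\qquad\operatorname{Var}_PT=O(k^3+\mathbb E_PT).\tag{7}$$
So the test succeeds when $\theta\to\infty$. If $s>1$, first decrease $\varepsilon$ until $s=1$.

### 6.2 A second-moment bound

**Lemma 7.** If $n\varepsilon^2\to0$, then $\chi^2(P\|Q)\to0$.

*Proof.* Let $f=\sum_{u<v}M_{uv}M_{\sigma u,\sigma v}$ for a uniform permutation $\sigma$. Then
$$1+\chi^2=\mathbb E\prod_{u<v}(1+\lambda M_{uv}M_{\sigma u,\sigma v})\le\mathbb Ee^{\lambda f}.$$
Since $\lambda k\sim n\varepsilon^2\to0$, it suffices to show that $\|f\|_j\le Cjk$ for all $j\ge1$.

Let $U$ be an independent uniform set of size $\lfloor n/2\rfloor$, and let $f_U$ be the part of $f$ from pairs crossing the cut. Jensen's inequality gives $\|f\|_j\le2\|f_U\|_j$. Given $U$ and $\sigma|_{U^c}$,
$$f_U=\sum_{u\in U}Y_{u,\sigma u},\qquad Y=\sum_{v\notin U}(Me_v)(Me_{\sigma v})^\top,$$
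is a permuted sum with entries bounded by $2k$. Its conditional mean is at most $\|M\mathbf 1_U\|\|M\mathbf 1_{\sigma U}\|/|U|$ in absolute value.

We have $\mathbb E\|M\mathbf 1_U\|^2=O(nk)$. Also,
$$\mathbb E_\sigma\|Y\|_F^2=\sum_{v,v'\notin U}(M^2)_{vv'}\,\mathbb E(M^2)_{\sigma v,\sigma v'}=O(nk^2),$$
because the off-diagonal entries of $M^2$ average to $O(k/n)$. A transposition changes $\|M\mathbf 1_U\|$ by $O(\sqrt k)$ and $\|Y\|_F$ by $O(k)$. By the second part of (T3), their $L^j$ norms are $O(\sqrt{jnk})$ and $O(k\sqrt{jn})$. The first part of (T3) now gives $\|f_U\|_j=O(jk)$. ∎

### 6.3 Subcritical strong ties

**Proposition 8.** If $x<1/2$, $k\varepsilon\le n^{-\Omega(1)}$ and $\theta=O(1)$, then
$$\mathrm{KL}(P\|Q)\le3\theta/64+o(1).$$

*Proof.* Put $c=k\varepsilon$. The quantities $c$, $s$, $k^2/n$ and $n\varepsilon^3=\sqrt{\theta/k}$ are polynomially small.

Let $A^-$ be $A$ with the pair $12$ unobserved, and let $\psi=\mathbb E[M_{12}\mid A^-]$. Differentiating at fixed $r$ gives
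$$\begin{aligned}\varepsilon\,\partial_\varepsilon\mathrm{KL}&=N\varepsilon\,\mathbb E\big[\psi\,(\operatorname{logit}(r+\varepsilon\psi)-\operatorname{logit}r)\big]\\&\le N\,\mathbb E\min\{(1+o(1))\lambda\psi^2,\ C\varepsilon|\psi|\log n\}.\end{aligned}\tag{8}$$
We estimate $\psi$ using the graphs $H,W,\omega$ of Section 5.

**Step 1: a good event.** The *type* of a site is the isomorphism class of its component in $\omega$, rooted at that site. Let $p_a$ be the probability of type $a$, and $N_a$ the number of sites of that type. For a type of bounded size, $p_a\asymp k^{v(a)-1}\varepsilon^{e(a)}$.

For a large constant $\ell$, the following event $\mathcal G$ has probability $1-O(n^{-3})$:

1. every component has at most $\ell$ sites;
2. $n-o(n)$ sites are isolated;
3. $N_a\gtrsim np_a/\log n$ for every type that occurs.

The first property follows by counting trees, and the second by counting edges. For the third, cut the ring into arcs of length between $k/4$ and $k/2$. In each arc, successively reveal the components of $\lfloor k/C_\ell\rfloor$ unrevealed sites, with $C_\ell$ large. As long as all revealed components have at most $\ell$ sites, half of every arc remains unrevealed. Arcs are cliques of the ring graph, so each of these $\Omega(n)$ trials has type $a$ with conditional probability $\Omega(p_a)$. Chernoff's bound gives the claim when $np_a\ge C\log n$, and otherwise it is trivial.

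**Step 2: different components.** Let $\psi_1$ be the contribution to $\psi$ from the event that $\mathcal G$ holds and $1,2$ lie in different components of $H$.

Fix types $a,b$ of size at most $\ell$, with $p_a\le p_b$. Let $I_{ij}$ indicate that sites $i,j$ have these types and lie in different components. Indexing $M$ by sites, put
$$N_{ab}=\sum_{i,j}I_{ij},\qquad S_{ab}=\sum_{i,j}M_{ij}I_{ij}.$$
Given $(H,\omega,W)$, the map $\pi$ is a uniform isomorphism from $H$ to $\omega$. If $1,2$ have types $a,b$ and lie in different components, the conditional mean of $M_{12}$ is therefore $S_{ab}/N_{ab}$. When $N_{ab}>0$, we have $N_{ab}\gtrsim N_aN_b$. Jensen's inequality gives
$$N\,\mathbb E\psi_1^2\lesssim\log^2n\sum_{a,b}\frac{\mathbb ES_{ab}^2}{n^2p_ap_b}.$$

We have $\mathbb EI_{ij}\lesssim p_ap_b$. The variables $I_{ij}$ and $I_{i'j'}$ are independent unless $i'$ or $j'$ is within $O(k)$ of $\{i,j\}$. The absolute row sums of $M$ are at most $2k$, so $\operatorname{Var}S_{ab}\lesssim nk^3p_ap_b$.

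For the mean, condition on the component of $i$, with vertex set $V$. Couple the percolation outside $V$ with a fresh percolation on the whole ring. The type of $j\notin V$ changes only if $j$ connects to $V$ in the fresh percolation. These probabilities sum to $O(c)$. Also $\sum_{j\notin V}M_{ij}=-\sum_{j\in V}M_{ij}$, which is bounded and vanishes when $V=\{i\}$. Hence
$$|\mathbb ES_{ab}|\lesssim np_a\big(c+p_b\mathbf 1\{v(a)>1\}\big).$$
Since $p_a\lesssim c$ when $v(a)>1$, we conclude that
$$N\lambda\,\mathbb E\psi_1^2\lesssim\lambda(c+k^3/n)\log^2n\asymp(n\varepsilon^3+c^2)\log^2n=n^{-\Omega(1)}.\tag{9}$$

**Step 3: a common component.** Call a connected graph $F$ *admissible* if it has at most $\ell$ vertices, contains the vertices $1,2$ but not the edge $12$, and, in case $\lambda>1$, is a tree. Let $\mathcal E$ be the event that $\mathcal G$ holds and $H$ has an admissible component. Put
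$$Y=\Pr(\mathcal E,\,B_{12}=1\mid A^-),\qquad Y_0=\Pr(\mathcal E\mid A^-).$$

For a graph $h\subseteq A^-$, the posterior probability of $H=h$ is proportional to
$$\Pr(h\subseteq B)\Big(\frac{\hat\varepsilon}{q(1-\hat\varepsilon)}\Big)^{e(h)}.$$
If $F$ is a component of $h$, compare $h$ with $h\setminus F$. This map is injective. Given the positions of the non-isolated vertices of $h\setminus F$, the vertices of $F$ are uniformly placed on $n-o(n)$ sites. Thus
$$Y_0\le(1+o(1))\sum_Fw(F)\mathbf 1\{F\subseteq A\},\qquad w(F)=(\varepsilon/\tau)^{e(F)}\tau^{\operatorname{rk}F}.$$
The same bound holds for $Y$, with an extra factor $3/4$ when $F$ is a two-edge path, because $\operatorname{tr}B^3\sim\frac34nk^2$.

Now $\mathbb EY^2=\mathbb E[Y;\,\mathcal E,\,B_{12}=1]$. On $\mathcal E$, the graph $H$ contains a path $\gamma$ from $1$ to $2$ with between $2$ and $\ell$ edges. Sum over $F$, $\gamma$ and $J=F\cap H$, and put $J'=J\cup\gamma$. Then $F\cap J'=J$, and the edges of $F\setminus J$ lie in $W$. Set
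$$z=\operatorname{rk}F+\operatorname{rk}J'-\operatorname{rk}J-\operatorname{rk}(F\cup J').$$
By submodularity, $z\ge0$. If $J$ does not connect $1$ to $2$, then $z\ge1$, by submodularity after adding the edge $12$ to both $F$ and $J'$.

There are boundedly many shapes of $(F,\gamma,J)$. Each contributes at most a constant times
$$\begin{aligned}n^{\operatorname{rk}(F\cup J')-1}\,w(F)\,\tau^{e(F)-e(J)}\,\varepsilon^{e(J')}\tau^{\operatorname{rk}J'}&\asymp\frac{k^{\operatorname{rk}F}\varepsilon^{e(F)}\cdot k^{\operatorname{rk}J'}\varepsilon^{e(J')}}{n^{1+z}\,n^{\operatorname{rk}J}\,\tau^{e(J)}}\\&\lesssim n^{-1-z}s^{\operatorname{rk}J}\lambda^{e(J)-\operatorname{rk}J}c^{\,e(F)+e(J')-2e(J)}.\end{aligned}$$
The last step uses that adding an edge raises the rank by at most one. By admissibility, the power of $\lambda$ is at most one.

If $\operatorname{rk}J\le1$, the bound is at most $c^4/n^2=(k^2/n)\,s^2/n=o(s^2/n)$. If $\operatorname{rk}J\ge2$, it is $o(s^2/n)$ unless $F=J=\gamma$ is a two-edge path. These paths contribute $(1+o(1))\,n\cdot\frac34\varepsilon^2\cdot\frac34\tau^2\varepsilon^2$. Therefore
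$$\mathbb EY^2\le\Big(\frac9{16}+o(1)\Big)\frac{s^2}n,\qquad\text{and likewise}\qquad\mathbb EY_0^2=O(s^2/n).\tag{10}$$

**Step 4: the remaining cases.** The event $12\in H$ contributes exactly $(1-\tau)\hat\varepsilon(\tau+\psi)$ to $\psi$. Let $\psi_2$ be the posterior probability of all cases not yet considered.

In these cases, either $\mathcal G$ fails, or $\lambda>1$ and $1,2$ share a component with a cycle and between $4$ and $\ell$ vertices. The latter has probability $O(c^3\varepsilon/n)$. When $\lambda>1$, we have $k\lesssim n\varepsilon^2$, so $nk^3\varepsilon^5\lesssim\theta\,n\varepsilon^3$. It follows that $N\varepsilon\,\mathbb E\psi_2=n^{-\Omega(1)}$.

Altogether,
$$|\psi|\le(1+o(1))(Y+\psi_3+\psi_2),\qquad\psi_3=|\psi_1|+\tau Y_0+\varepsilon\tau.$$
By (9), (10) and $N\lambda\varepsilon^2\tau^2\asymp c\,n\varepsilon^3$, we have $N\lambda\,\mathbb E\psi_3^2=n^{-\Omega(1)}$.

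Use the first bound in (8) when $\psi_2\le(Y+\psi_3)/\log n$, and the second otherwise. The minimum is then at most
$$(1+o(1))\lambda Y^2+C\lambda\psi_3^2\log n+C\varepsilon\psi_2\log^2n.$$
Hence
$$\varepsilon\,\partial_\varepsilon\mathrm{KL}\le(9/32+o(1))\,\theta+n^{-\Omega(1)}.$$
All estimates hold uniformly for smaller $\varepsilon$. Integrate from $\varepsilon=1/n$, at and below which $\mathrm{KL}=o(1)$ by Lemma 7. Since $\theta\propto\varepsilon^6$, the result is $3\theta/64+o(1)$. ∎

### 6.4 Proof of Theorem 4

Section 6.1 covers $\theta_0=\infty$. Otherwise $k\varepsilon\lesssim k^{5/6}n^{-1/3}$, so Proposition 8 applies. With $\mu=\sqrt{3\theta_0/32}$, it says that $\limsup\mathrm{KL}(P\|Q)\le\mu^2/2$.

Let $\hat T=T/\sqrt{\operatorname{Var}_QT}$. Under $Q$, $\hat T\Rightarrow\mathcal N(0,1)$ by the method of moments. Indeed, consider connected unions of $j$ triangles with $v$ vertices and $e$ edges, each edge covered at least twice. They contribute $O(n^{v-e}k^{e-3j/2})$, where $v\le e\le3j/2$. Only doubled triangles survive.

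By (7), under $P$ the variable $\hat T$ has bounded variance and mean tending to $\mu$. Any subsequential limit law $\nu$ therefore has mean $\mu$. Data processing and lower semicontinuity give
$$\mathrm{KL}(\nu\|\mathcal N(\mu,1))+\mu^2/2=\mathrm{KL}(\nu\|\mathcal N(0,1))\le\mu^2/2 .$$
So $\hat T\Rightarrow\mathcal N(\mu,1)$ under $P$. Thresholding at $\mu/2$ has limiting advantage $2\Phi(\mu/2)-1$.

For the converse, partition the line into finitely many intervals. Let $P'$ choose the interval containing $\hat T$ according to $P$, and then sample from $Q$ conditioned on that interval. By the chain rule, $\mathrm{KL}(P\|P')$ equals $\mathrm{KL}(P\|Q)$ minus the divergence between the two interval laws. Its limit superior is thus arbitrarily small for a suitable partition. Also $\limsup\mathrm{TV}(P',Q)\le2\Phi(\mu/2)-1$. Pinsker's inequality finishes the proof. ∎

## 7. Proof of Theorem 1

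The statistical reconstruction boundary follows from Theorem 2 and monotonicity. Sections 2 and 3 give the reconstruction algorithms, and Sections 4.3 and 4.4 give the matching lower bounds.

Section 6.1 gives both tests. Above the statistical detection boundary, $\mathrm{TV}(P,Q)\to0$ by Lemma 7 if $x\ge1/2$, and by Proposition 8 if $x<1/2$. The two detection boundaries coincide for $x\le2/5$. Section 4.5 gives the low-degree bound for $x>1/4$. ∎

## References

1. T. Cai, T. Liang, A. Rakhlin. On detection and structural reconstruction of small-world random networks. arXiv:1604.06474.
2. C. Mao, A. Wein, S. Zhang. Detection-recovery gap for planted dense cycles. arXiv:2302.06737.
3. C. Mao, A. Wein, S. Zhang. Information-theoretic thresholds for planted dense cycles. arXiv:2402.00305.
4. J. Ding, Y. Wu, J. Xu, D. Yang. Consistent recovery threshold of hidden nearest neighbor graphs. COLT 2020.
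5. B. Chin, E. Mossel, Y. Sohn, A. Wein. Stochastic block models with many communities and the Kesten–Stigum bound. arXiv:2503.03047.
6. A. Carpentier, C. Giraud, N. Verzelen. Phase transition for stochastic block model with more than $\sqrt n$ communities, I and II. 2025; part II is arXiv:2511.21526.
7. B. Even, C. Giraud, N. Verzelen. Computational barriers for permutation-based problems, and cumulants of weakly dependent random variables. arXiv:2507.07946.
8. A. Carpentier, S. M. Giancola, C. Giraud, N. Verzelen. Low-degree lower bounds via almost orthonormal bases. arXiv:2509.09353.
9. F. Benaych-Georges, C. Bordenave, A. Knowles. Spectral radii of sparse random matrices. arXiv:1704.02945.
10. B. Bercu, B. Delyon, E. Rio. *Concentration Inequalities for Sums and Martingales.* Springer, 2015. See also M. Albert, arXiv:1805.03579.
11. A. Ruciński, A. Vince. Strongly balanced graphs and random graphs. *J. Graph Theory* 10 (1986).
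12. A. Bhaskara, M. Charikar, E. Chlamtáč, U. Feige, A. Vijayaraghavan. Detecting high log-densities. STOC 2010.
13. T. Schramm, A. Wein. Computational barriers to estimation from low-degree polynomials. *Ann. Statist.* 50 (2022).
14. Y. Sohn, A. Wein. Sharp phase transitions in estimation with low-degree polynomials. STOC 2025.
15. S. Bubeck, J. Ding, R. Eldan, M. Rácz. Testing for high-dimensional geometry in random graphs. *Random Structures Algorithms* 49 (2016).
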